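\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Singular Loci and Identifiability Degrees\\ of Compartmental Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear compartmental model is identifiable if its rate constants can be recovered, up to finitely many choices, from input-output data. The number of choices is the \emph{identifiability degree}, and the rates at which the recovery degenerates form the \emph{singular locus}. We disprove the dividing-edge conjecture of Chan, Johnston, Shiu, Sobieska and Spinner, which says that deleting an edge whose rate divides the equation of the singular locus destroys identifiability. For every bidirected tree with one leak, and with input and output in the same compartment, we factor this equation into irreducibles. This proves the catenary conjecture of Gross, Meshkat and Shiu. We also give a closed formula for the identifiability degree of every identifiable tree model with one input and one output. Finally, we prove that among inductively strongly connected models with a common input and output compartment, only the catenary is globally identifiable.
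\end{abstract}

\section{Introduction}

In a tracer experiment a substance is injected into one part of an organism and its concentration is measured over time. The organism is modeled by a directed graph whose vertices are compartments and whose edges carry unknown flow rates. Bellman and \AA str\"om \cite{BA70} formulated the question of whether perfect measurements determine these rates.

For many graphs the measurements determine the rates up to a finite set. Gross, Meshkat and Shiu \cite{GMS} introduced two finer invariants of such a model, the singular locus and the identifiability degree. Their work led to three problems.

\begin{enumerate}
\item \emph{Dividing edges.} Suppose that an edge can be deleted without destroying strong connectivity. If its rate does not divide the equation of the singular locus, then the smaller model is identifiable \cite[Theorem 3.1]{GMS}. The converse is asked in \cite[Question 3.4]{GMS}. Chan et al.\ \cite[Conjecture 2.20]{CJSSS} conjectured that it holds, and proved a special case.

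\item \emph{The singular locus of a tree.} The equation is computed in \cite{GMS} for stars and cycles; see \cite{A24} for more on cycles. A formula for paths is conjectured in \cite[Conjecture 5.3]{GMS}. For general trees, even the multiplicities of the individual rates are only conjectured \cite[Conjecture 5.6]{GMS}.

\item \emph{Global identifiability.} Meshkat and Shiu \cite[Section 5]{MS25} ask which models are globally identifiable, and for which classes the identifiability degree can be predicted. With the standard placement of input and output, the degree is known for paths and stars \cite{CLR79} and for cycles \cite{GMS}.
\end{enumerate}

In this paper we settle the first two problems. We solve the third for two classes whose local identifiability is already understood: trees with one input and one output \cite{BGMSS}, and inductively strongly connected models with input and output in one compartment \cite{MS14,MSE}.

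\begin{remarks}
(a) The use of diagonal scalings to study these models is due to Meshkat, Sullivant and Eisenberg \cite{MS14,MSE}.

(b) Our recursion on trees is the partial fraction method with which Duarte \cite{D89} constructs a matrix from two interlacing spectra. For paths, a Jacobian closely related to ours appears, in spectral coordinates, in Dumitriu and Edelman \cite{DE02}.

(c) A companion conjecture on deleting leaks was disproved by Gogishvili \cite{G24}.
\end{remarks}

\subsection{Compartmental Models and Coefficient Maps}

A \emph{model} consists of a strongly connected directed graph $G$ with vertices $1,\dots,n$ and edge set $E$, an input vertex $i$, an output vertex $j$, and a set of leak vertices. An edge $v\to u$ has rate $a_{uv}$, and a leak at $v$ has rate $a_{0v}$. The \emph{compartmental matrix} $A$ has entry $a_{uv}$ in position $(u,v)$ for each edge $v\to u$, and its other off-diagonal entries are zero. The entry $A_{vv}$ is minus the sum of all rates leaving $v$, including the leak. The equations are
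\[
\dot x=Ax+u(t)e_i,\qquad y=x_j .
\]

\begin{definition}
The \emph{coefficient map} sends the rates to the nonconstant coefficients of the two polynomials
\[
\det(sI-A)\qquad\text{and}\qquad \operatorname{adj}(sI-A)_{ji}.
\]
The model is \emph{identifiable} if the differential of this map is injective at a generic point. In that case the \emph{identifiability degree} is the number of complex rate vectors with the same coefficients as a generic one. The model is \emph{globally identifiable} if the degree is $1$.
\end{definition}

The two polynomials are the two sides of the input-output equation \cite{MSE}. For strongly connected models their coefficients are exactly what an experiment determines \cite{OPT}.

\begin{definition}[\cite{GMS,CJSSS}]
Suppose that an identifiable model has as many coefficients as rates. Its \emph{singular-locus equation} $f$ is the Jacobian determinant of the coefficient map, which is defined up to sign. An edge is \emph{dividing} if its rate divides $f$.
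\end{definition}

\subsection{Example of Direct Calculation}\label{S:direct}

Consider the path $1\rightleftarrows2\rightleftarrows3$ without leaks. Then $\det(sI-A)=s(s^2+\sigma_1s+\sigma_2)$, where
\[
\sigma_1=a_{21}+a_{12}+a_{32}+a_{23},\qquad
\sigma_2=a_{21}a_{32}+a_{21}a_{23}+a_{12}a_{23}.
\]

\paragraph{(a) Input $1$, output $2$.} The second polynomial is $a_{21}(s+a_{23})$. Once $a_{21}$ and $a_{23}$ are known, $\sigma_1$ and $\sigma_2$ are linear equations for $a_{12}$ and $a_{32}$. The degree is $1$.

\paragraph{(b) Input $2$, output $1$.} The second polynomial is $a_{12}(s+a_{23})$. Now $\sigma_1$ and $\sigma_2$ give the sum and the product of $a_{21}$ and $a_{32}+a_{23}$. The degree is $2$.

\paragraph{(c) Input $2$, output $2$.} The second polynomial is $(s+a_{21})(s+a_{23})$. Its roots can be ordered in two ways, and each order is completed as in (a). The degree is $2$.

\subsection{Structure of the Paper}

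Section \ref{S:results} states the four main theorems, and Section \ref{S:overview} outlines their proofs. Section \ref{S:scaling} replaces rates by coordinates that are invariant under diagonal scaling. Section \ref{S:dividing} verifies the counterexample. Sections \ref{S:singular} and \ref{S:degree} treat the singular locus and the degree of trees, and Section \ref{S:global} treats inductively strongly connected graphs. Section \ref{S:discussion} lists what remains open.

\section{Terminology and Main Results}\label{S:results}

\subsection{Branches of Trees}

A \emph{tree model} is a model whose graph is a tree $T$ with every edge present in both directions. Choose a root $r$. For $v\ne r$ let $p(v)$ be the parent of $v$. Distinct vertices with the same parent are \emph{siblings}.

\begin{definition}
The \emph{branch} $T_v$ consists of $v$ and its descendants. We put
\[
h_v=|T_v|,\qquad \chi_v=\det(sI-A[T_v]),\qquad \psi_v=\det(sI-A[T_v\setminus v]),
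\]
where brackets denote principal submatrices. The \emph{hook number} of the rooted tree is
\[
H(T)=\frac{n!}{\prod_v h_v}.
\]
\end{definition}

By Knuth's hook formula \cite{K73}, $H(T)$ counts the orderings of the vertices in which every parent precedes its children. In particular, $H(T)=1$ exactly when $T$ is a path rooted at an end. The path $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n$ is called the \emph{catenary}.

\begin{theorem}[{\cite[Theorem 5.2]{BGMSS}}]\label{T:BGMSS}
A tree model with one input and one output is identifiable if and only if it has at most one leak and the input and output are equal or adjacent.
\end{theorem}

\begin{definition}[\cite{MS14}]
A graph is \emph{inductively strongly connected} with respect to $1$ if its vertices can be ordered, starting from $1$, so that every initial segment induces a strongly connected graph.
\end{definition}

\subsection{The Singular Locus}

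Let $G_*$ be the graph on $\{1,\dots,10\}$ with the following $18$ edges:
\begin{equation}\label{E:Gstar}
\begin{gathered}
1\to2\to4\to5\to6\to7,\qquad 1\to8\to9\to10\to3,\\
2\to3,\qquad 1\to3,\qquad 1\to7,\qquad 3\to5,\qquad 3\to6,\\
4\to1,\qquad 5\to1,\qquad 6\to1,\qquad 7\to1 .
\end{gathered}
\end{equation}

\begin{theorem}[A Removable Dividing Edge]\label{T:dividing}
The model on $G_*$ with input, output and leak at $1$ has $19$ rates and $19$ coefficients, and it is identifiable. The edge $3\to6$ is dividing. The model obtained by deleting this edge is strongly connected and identifiable.
\end{theorem}

Thus \cite[Conjecture 2.20]{CJSSS} is false, and the answer to \cite[Question 3.4]{GMS} is no.

\begin{theorem}[Singular Locus of a Tree]\label{T:singular}
Consider a tree model with input and output at the root and one leak, at $\ell$. Let $m_\ell$ be the product of the rates of the $n-1$ edges that point toward $\ell$. Then
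\begin{equation}\label{E:singular}
f=\pm\, m_\ell\prod_{v\ne r}\bigl(a_{p(v)v}\,a_{vp(v)}\bigr)^{h_v-1}
\prod_{\{u,v\}\ \mathrm{siblings}}\Res(\chi_u,\chi_v)^2 .
\end{equation}
The resultants are irreducible over $\C$ and pairwise nonproportional, and none is a multiple of a rate.
\end{theorem}

When $\ell=r$, the rate $a_{p(v)v}$ therefore has multiplicity exactly $h_v$, and $a_{vp(v)}$ has multiplicity exactly $h_v-1$. This determines the multiplicities that are the subject of \cite[Conjecture 5.6]{GMS}. The catenary rooted at $1$ has no siblings, so for $\ell=1$ we obtain
\[
f=\pm\,a_{12}^{\,n-1}(a_{21}a_{23})^{n-2}(a_{32}a_{34})^{n-3}\cdots(a_{n-1,n-2}\,a_{n-1,n}),
\]
which is \cite[Conjecture 5.3]{GMS}.

\subsection{The Identifiability Degree}

By Theorem \ref{T:BGMSS}, the next result covers all identifiable tree models with one input and one output.

\begin{theorem}[Degree of a Tree]\label{T:degree}
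Consider a tree model with at most one leak.
\begin{enumerate}
\item[(a)] Suppose that input and output are at the root. Then the degree is $H(T)$. Moreover, if the rates are positive and $\chi_r,\psi_r$ are coprime, then exactly $H(T)$ positive rate vectors have the same coefficients.

\item[(b)] Suppose that the input $i$ is adjacent to the output $j$. Deleting the edges between them leaves trees $T_i$ and $T_j$, rooted at $i$ and $j$. Put $k=|T_i|$. Then the degree is
\[
H(T_i)\,H(T_j)\binom{n-2}{k-1}\cdot
\begin{cases}
\binom{n}{k}&\text{if $T_i$ contains a leak,}\\[3pt]
\binom{n-1}{k-1}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Hence, up to relabeling, the model is globally identifiable if and only if it is the catenary with input $1$, and either the output is $1$, or the output is $2$ and there is no leak at $1$.
\end{theorem}

\begin{theorem}[Only the Catenary Is Globally Identifiable]\label{T:global}
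Let $G$ be inductively strongly connected with respect to $1$, and place the input and output at $1$. The model is globally identifiable if and only if it has at most one leak and $G$ is a bidirected path with end $1$. In every other case there is a nonempty open set of positive rate vectors, each of which has the same coefficients as another positive rate vector.
\end{theorem}

\begin{example}
We return to Section \ref{S:direct}. Cases (a) and (b) have $k=1$ and $k=2$, so Theorem \ref{T:degree} gives the degrees $\binom20=1$ and $\binom21=2$. In case (c) it gives $3!/3=2$. These agree with the direct calculation.
\end{example}

\section{Overview of the Proofs}\label{S:overview}

When input and output coincide, the coefficients do not change if $A$ is conjugated by a diagonal matrix. The first step is to use the conjugacy class of $A$ as the unknown. This makes the diagonal entries independent variables.

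The second step uses the factorization of the cofactor into the determinants of its diagonal blocks. For $G_*$ the blocks have size one, and the kernel of the Jacobian matrix can be found from residues. For a tree the blocks are the branches below the root. The data determine only the product of their determinants. Distributing the roots of this product among the branches accounts for the degree, and a collision between roots of two branches accounts for a resultant in \eqref{E:singular}.

The third step, needed for Theorem \ref{T:global}, shows that two distinct solutions persist when a new vertex is attached by a weak edge. This reduces the theorem to a catenary with one extra vertex.

\section{Scaling Classes}\label{S:scaling}

Consider real matrices with arbitrary diagonal entries $d_v$, positive entries on the edges of $G$, and zeros elsewhere. Let $X_G$ be the set of their classes under conjugation by positive diagonal matrices. Fix $n-1$ edges that form a spanning tree when directions are ignored. Each class has a unique representative in which these edges have weight $1$, so
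\[
X_G\cong\R^n\times\R_{>0}^{|E|-n+1}.
\]
For a root $r$ define
\[
\Phi_G(A)=(\chi,\psi),\qquad \chi=\det(sI-A),\qquad \psi=\det(sI-A[G\setminus r]).
\]
We identify a monic polynomial with its list of nonleading coefficients. When input and output are at $r$, the coefficient map factors through $\Phi_G$.

By the Perron--Frobenius theorem, each of these matrices has a simple real eigenvalue $\rho(A)$ of largest real part, with positive left and right eigenvectors. Also $(\lambda I-A)^{-1}$ has positive entries for $\lambda>\rho(A)$.

\begin{lemma}\label{L:rates}
With one leak, passing from rates to classes is a diffeomorphism from the positive rate vectors onto $\{\rho<0\}\subset X_G$. With no leak it is a diffeomorphism onto $\{\rho=0\}$.
\end{lemma}

\begin{proof}
Let the leak be at $\ell$. The column sums of a compartmental matrix vanish, except for a negative sum in column $\ell$. Pairing with the positive right eigenvector gives $\rho<0$.

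Conversely, let $\rho(A)<0$ and $D=\operatorname{diag}(w)$. The row vector of column sums of $DAD^{-1}$ is $w^TAD^{-1}$. So $DAD^{-1}$ is compartmental exactly when $w^T$ is a positive multiple of $-e_\ell^TA^{-1}$. This vector is positive and depends smoothly on $A$, which gives the inverse map. With no leak, take $w$ to be the positive left null vector.
\end{proof}

\begin{remark}\label{R:boundary}
Suppose that there is one leak, that an edge outside the chosen spanning tree has weight $0$, and that the remaining edges form a strongly connected graph. Near such a point the same formulas still define mutually inverse smooth maps. The weight of that edge is then its rate times a positive function.
\end{remark}

For a rooted tree we give weight $1$ to the edges that point toward the root. The coordinates on $X_T$ are then the $d_v$ and the products
\[
\pi_v=a_{p(v)v}\,a_{vp(v)}\qquad(v\ne r).
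\]
There is one product for each undirected edge, so these coordinates do not depend on the root. We also allow them to be complex.

\begin{lemma}\label{L:birational}
Consider a tree model.
\begin{enumerate}
\item[(a)] With one leak at $\ell$, the map from rates to $(d,\pi)\in\C^{2n-1}$ is birational, and its Jacobian determinant is $\pm m_\ell$.
\item[(b)] With no leak, it is birational onto the hypersurface $\chi(0)=0$, which is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Root the tree at $\ell$. Put $x_v=a_{p(v)v}$ and $y_v=a_{vp(v)}$ for $v\ne\ell$, and $x_\ell=a_{0\ell}$. Then
\[
d_v=-x_v-\sum_{p(u)=v}y_u,\qquad \pi_v=x_vy_v .
\]
Working from the leaves to the root, we solve for $x_v$ and then for $y_v$, dividing only by $x_v$. In this order the Jacobian matrix is triangular, with diagonal entries $-1$ and $x_v$ for $v\ne\ell$.

(b) The map in (a) is injective where $m_\ell\ne0$, and it sends the hyperplane $a_{0\ell}=0$ into $\chi(0)=0$. It remains to prove irreducibility, for which we use the classical argument of Frobenius; see \cite{BR91}.

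The polynomial $\chi(0)$ has degree one in each variable. Hence two complementary factors involve disjoint sets of variables. Suppose that $d_v$ and $d_{p(v)}$ lie in different factors. Then some monomial contains $\pi_v$ together with one of them, which is impossible in a determinant. So all $d_v$ lie in one factor. Since $\prod_v d_v$ has coefficient $\pm1$, the other factor is constant.
\end{proof}

\section{Dividing Edges}\label{S:dividing}

In $G_*$ we give weight $1$ to the nine edges
\[
1\to2\to4\to5\to6\to7,\qquad 2\to3,\qquad 8\to9\to10\to3 .
\]
The remaining weights are named as follows.
\[
\begin{array}{c|cccccc}
\text{edge}&1\to3&1\to7&1\to8&3\to5&3\to6&v\to1\ \ (4\le v\le7)\\ \hline
\text{weight}&\beta&\gamma&\kappa&w&\varepsilon&c_v
\end{array}
\]
In this section put $y_v=s-d_v$, and define
\begin{equation}\label{E:C}
C_7=\frac{c_7}{y_7},\qquad C_v=\frac{c_v+C_{v+1}}{y_v}\quad(v=6,5,4),\qquad
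S=wC_5+\varepsilon C_6 .
\end{equation}
The graph $G_*\setminus1$ has no cycles. Taking the Schur complement at vertex $1$ gives
\[
\psi=\prod_{v\ge2}y_v,\qquad \chi=\psi\,(y_1-F),
\]
where the sum over the cycles through $1$ is
\begin{equation}\label{E:F}
F=\frac{C_4}{y_2}+\Bigl(\frac1{y_2}+\beta\Bigr)\frac{S}{y_3}
+\gamma C_7+\frac{\kappa S}{y_3\,y_8\,y_9\,y_{10}} .
\end{equation}

Call a point \emph{admissible} if the following conditions hold: the $d_v$ are distinct; $\varepsilon\ge0$ and all other weights are positive; $S(d_3)\ne0$; and $C_5$ has nonzero residues at $d_5,d_6,d_7$. Generic positive points are admissible, and so are generic points of the face $\varepsilon=0$.

\begin{proposition}\label{P:kernel}
At an admissible point put
\[
\Delta=\varepsilon\bigl(2w+\varepsilon(d_6+d_7-d_4-d_5)\bigr).
\]
\begin{enumerate}
\item[(a)] If $\Delta\ne0$, then the differential of $\Phi_{G_*}$ is injective.
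\item[(b)] If $\varepsilon=0$, then its kernel is a line, and this line is not tangent to the face $\varepsilon=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta$ denote differentiation along a tangent vector. Since the $d_v$ are distinct and $F$ vanishes at infinity, the vector is in the kernel if and only if $\delta d_v=0$ for all $v$ and $\delta F=0$. We solve $\delta F=0$ in three steps.

\paragraph{The last two terms of \eqref{E:F}.} Only the last term has poles at $d_8,d_9,d_{10}$, so $\delta(\kappa S)$ vanishes at these three points. It is a polynomial of degree at most $2$ divided by $y_5y_6y_7$. Hence $\delta(\kappa S)=0$, that is,
\begin{equation}\label{E:dS}
\delta S=\lambda S,\qquad \lambda=-\delta\kappa/\kappa .
\end{equation}
Every term of $F$ other than $\gamma C_7$ is $O(s^{-2})$ at infinity. Therefore $\delta(\gamma c_7)=0$. This determines $\delta\gamma$ from $\delta c_7$, and it gives $\delta(\gamma C_7)=0$.

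\paragraph{The first two terms.} After multiplication by $y_2$, what remains of $\delta F=0$ is
\[
\delta C_4+\bigl(\lambda+(\delta\beta+\lambda\beta)y_2\bigr)\frac{S}{y_3}=0 .
\]
The function $\delta C_4$ has no pole at $d_3$, and $S(d_3)\ne0$. So the linear polynomial in parentheses equals $\tau y_3$ for a scalar $\tau$. The equation is thus equivalent to
\begin{equation}\label{E:tau}
\lambda=\tau(d_2-d_3),\qquad \delta\beta=\tau-\lambda\beta,\qquad \delta C_4=-\tau S .
\end{equation}
The map $(c_4,\dots,c_7)\mapsto C_4$ is a linear isomorphism onto the rational functions with denominator $y_4y_5y_6y_7$ that vanish at infinity. This space contains $S$. Hence every $\tau$ gives unique values of $\delta c_v$, $\delta\beta$, $\delta\gamma$ and $\delta\kappa$, all proportional to $\tau$. The only condition left is \eqref{E:dS}, and the only unknowns left are $\delta w$ and $\delta\varepsilon$.

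\paragraph{The condition \eqref{E:dS}.} Both sides are determined by their residues at $d_5,d_6,d_7$. Let $R$ be the function on these three points given by the residues of $C_5$, and put $g=w+\varepsilon y_5$. By \eqref{E:C}, the residues of $C_4$, $C_6$ and $S$ at these points are $R/y_4$, $y_5R$ and $gR$. So \eqref{E:tau} gives $\delta R=-\tau y_4gR$. Since $R$ does not vanish, \eqref{E:dS} becomes
\begin{equation}\label{E:interp}
\delta w+\delta\varepsilon\,y_5=\lambda g+\tau y_4g^2
\qquad\text{at }s=d_5,d_6,d_7 .
\end{equation}
This asks for a linear polynomial with three prescribed values. It has a solution, necessarily unique, exactly when the second divided difference of the right side vanishes. From
\[
y_4g^2=w^2y_4+2w\varepsilon\,y_4y_5+\varepsilon^2y_4y_5^2
\]
we find that this divided difference is $\tau\Delta$.

If $\Delta\ne0$, then $\tau=0$ and the tangent vector is zero. If $\varepsilon=0$, then every $\tau$ is allowed. In that case both sides of \eqref{E:interp} are linear in $s$, and comparing slopes gives $\delta\varepsilon=\tau w^2$.
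\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dividing}]
There are $18$ edges and one leak, and $\chi,\psi$ have $10+9$ nonleading coefficients. The list \eqref{E:Gstar} shows that, even without $3\to6$, every vertex lies on a cycle through $1$.

Subtracting a large constant from all $d_v$ preserves admissibility and makes $\rho<0$. By Lemma \ref{L:rates} and Remark \ref{R:boundary}, the rates are then local coordinates, and $\varepsilon=0$ corresponds to $a_{63}=0$.

Proposition \ref{P:kernel}(a) shows that $f\ne0$, so the model is identifiable. By Proposition \ref{P:kernel}(b), $f$ vanishes on a nonempty open subset of the hyperplane $a_{63}=0$. Hence $a_{63}$ divides $f$. At the same points the differential is injective on the tangent space of the hyperplane. The restriction of the coefficient map to this hyperplane is the coefficient map of the smaller model, which is therefore identifiable.
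\end{proof}

\section{Singular Locus of Tree Models}\label{S:singular}

Expanding the determinant at $v$ gives
\begin{equation}\label{E:rec}
\psi_v=\prod_{p(u)=v}\chi_u,\qquad
\frac{\chi_v}{\psi_v}=s-d_v-\sum_{p(u)=v}\frac{\pi_u\psi_u}{\chi_u}.
\end{equation}
The first proposition computes the Jacobian determinant, and the second identifies its irreducible factors.

\begin{proposition}\label{P:jac}
The Jacobian determinant of $\Phi_T$ in the coordinates $(d,\pi)$ is
\[
\pm\prod_{v\ne r}\pi_v^{h_v-1}\prod_{\{u,v\}\ \mathrm{siblings}}\Res(\chi_u,\chi_v)^2 .
\]
In particular, $\Phi_T:\C^{2n-1}\to\C^{2n-1}$ is dominant.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $u$ run over the children of $r$. By \eqref{E:rec}, $\Phi_T$ is the composition of four maps. Each leaves unchanged the coordinates that it does not mention.

The first is the product of the maps $\Phi_{T_u}$. Its determinant is known by induction.

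The second replaces $(\pi_u,\psi_u)$ by $N_u=\pi_u\psi_u$, a polynomial of degree less than $h_u$. Its determinant is $\pm\prod_u\pi_u^{h_u-1}$.

The third replaces the pairs $(\chi_u,N_u)$ by
\[
\psi_r=\prod_u\chi_u\qquad\text{and}\qquad N=\sum_uN_u\,\psi_r/\chi_u .
\]
Its Jacobian matrix is block triangular. Both diagonal blocks represent the linear map
\[
(Q_u)_u\longmapsto\sum_uQ_u\,\psi_r/\chi_u,\qquad \deg Q_u<h_u .
\]
For two children this is the Sylvester map, whose determinant is the resultant. In general we merge the children one at a time and use multiplicativity of the resultant. Each block then has determinant $\pm\prod_{\{u,u'\}}\Res(\chi_u,\chi_{u'})$.

The fourth replaces $(d_r,N)$ by $\chi_r=(s-d_r)\psi_r-N$. Its determinant is $\pm1$.

The chain rule gives the formula. Each resultant is a nonzero polynomial, as we see by taking $\pi=0$ and distinct $d_v$.
\end{proof}

\begin{proposition}\label{P:irr}
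If $u$ and $v$ are siblings, then $\Res(\chi_u,\chi_v)$ is an irreducible polynomial in the rates. It involves both $x_u=a_{p(u)u}$ and $x_v=a_{p(v)v}$.
\end{proposition}

\begin{proof}
The polynomial $\chi_u$ depends only on the rates that leave vertices of $T_u$. So $\chi_u$ and $\chi_v$ have disjoint sets of variables. Let $m$ be the total number of these variables. We can write
\[
\chi_u=\chi_u^0+x_u\psi_u,
\]
where $\chi^0_u$ and $\psi_u$ do not involve $x_u$. The rate $x_u$ acts as a leak at the root of $T_u$. By Lemma \ref{L:birational}(a) and Proposition \ref{P:jac}, $(\chi_u,\psi_u)$ therefore ranges over a dense set of pairs of monic polynomials. The same holds for $v$.

The zero set of the resultant is the projection of
\[
Z=\{(s,a)\in\C\times\C^m:\ \chi_u(s)=\chi_v(s)=0\}.
\]
Every component of $Z$ has dimension at least $m-1$. Where $\psi_u(s)\psi_v(s)\ne0$, the equations can be solved for $x_u$ and $x_v$. This part of $Z$ is the graph of a rational map, so it is irreducible.

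Now consider the part where $\psi_u(s)=0$. The rates of $T_u$ then satisfy the nontrivial equation $\Res(\chi_u,\psi_u)=0$, and they leave finitely many choices of $s$. For each choice, $\chi_v(s)=0$ is a nontrivial equation in the rates of $T_v$. So this part has dimension at most $m-2$, and likewise with $u$ and $v$ exchanged. Hence $Z$ is irreducible, and the resultant is a constant times a power of an irreducible polynomial.

Finally,
\[
\Res(\chi_u,\chi_v)=\pm\prod_{\chi_v(t)=0}\bigl(\chi_u^0(t)+x_u\psi_u(t)\bigr).
\]
The function $\chi_u^0/\psi_u$ is nonconstant, and the roots $t$ are generic and independent of it. As a polynomial in $x_u$, the product therefore has $h_v$ distinct roots for generic values of the other rates. So the power is $1$, and $x_u$ occurs. By symmetry $x_v$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:singular}]
Formula \eqref{E:singular} follows from Lemma \ref{L:birational}(a), Proposition \ref{P:jac} and the chain rule. By Proposition \ref{P:irr}, each resultant is irreducible and involves at least two rates. The resultant of $\{u,v\}$ involves rates leaving $u$ and $v$, and only rates leaving vertices of $T_u\cup T_v$. Its variables therefore determine $\{u,v\}$, so different pairs give nonproportional factors.
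\end{proof}

\section{Identifiability Degree of Tree Models}\label{S:degree}

Monic real polynomials $\chi,\psi$ of degrees $n,n-1$ \emph{interlace strictly} if their roots are real and distinct and alternate. We use two standard equivalent conditions. The first is that $\psi/\chi$ has $n$ real poles, all with positive residues. The second is that
\begin{equation}\label{E:herglotz}
\frac{\chi}{\psi}=s-d-\sum_{m=1}^{n-1}\frac{r_m}{s-\lambda_m}
\end{equation}
with $d$ real, the $\lambda_m$ real and distinct, and all $r_m>0$.

\begin{proposition}\label{P:count}
If $\chi,\psi$ interlace strictly, then $\Phi_T^{-1}(\chi,\psi)\subset\C^{2n-1}$ has exactly $H(T)$ points, and all of them lie in $X_T$.
\end{proposition}

\begin{proof}
Compare \eqref{E:rec} at the root with \eqref{E:herglotz}. A preimage has $d_r=d$, and it distributes the $\lambda_m$ among the children $u$ of $r$, giving $h_u$ roots to $\chi_u$. There are $(n-1)!/\prod_uh_u!$ such distributions.

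For each of them, uniqueness of partial fractions shows that \eqref{E:rec} is equivalent to
\[
\frac{\pi_u\psi_u}{\chi_u}=\sum_{\chi_u(\lambda_m)=0}\frac{r_m}{s-\lambda_m}
\qquad\text{for every child }u .
\]
This determines $\pi_u>0$ and a polynomial $\psi_u$ such that $\chi_u,\psi_u$ interlace strictly. By induction, all preimages lie in $X_T$, and their number is
\[
\frac{(n-1)!}{\prod_uh_u!}\prod_uH(T_u)=H(T).\qedhere
\]
\end{proof}

When input and output are adjacent we need a second count.

\begin{proposition}\label{P:pencil}
Let $\chi,\psi$ be coprime monic polynomials of degrees $n,n-2$. Suppose that $\chi$ has simple roots and that $\psi(0)\ne0$. For $1\le k\le n-1$, consider the triples $(\pi,P,Q)$ with
\[
PQ=\chi+\pi\psi,\qquad P,Q\text{ monic of degrees }k,\ n-k .
\]
Let $b\in\C$ be generic.
\begin{enumerate}
\item[(a)] Exactly $\binom{n-1}{k-1}$ triples satisfy $P(0)=b$.
\item[(b)] If $\chi(0)\ne0$, then exactly $\binom nk$ triples satisfy $Q(0)/\pi=b$.
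\end{enumerate}
\end{proposition}

\begin{proof}
The triples form a curve that covers the $\pi$-line. Its $\binom nk$ sheets correspond to the $k$-element sets of roots of $\chi+\pi\psi$, and the covering is unramified over $\pi=0$. Pass to the smooth compact model of this curve, which need not be connected. The number of points at which a rational function takes a generic value is the sum of the orders of its poles. Over $\pi=\infty$, this sum is obtained by adding the positive growth exponents in $|\pi|$ over all sheets.

As $\pi\to\infty$, two roots of $\chi+\pi\psi$ are asymptotic to $\pm\sqrt{-\pi}$. The others tend to the roots of $\psi$, which are nonzero.

(a) The function $P(0)$ has no poles over finite $\pi$. Its growth exponent on a sheet is half the number of large roots assigned to $P$. Each of the two large roots is assigned to $P$ on $\binom{n-1}{k-1}$ sheets. So the total is $\binom{n-1}{k-1}$.

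(b) The function $Q(0)/\pi$ is bounded as $\pi\to\infty$. Since $\chi(0)\ne0$, it has a simple pole on every sheet over $\pi=0$. It has no other poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:degree}]
(a) Strictly interlacing pairs are Zariski dense among all pairs. Those with $\chi(0)=0$ are Zariski dense in that hyperplane. By Proposition \ref{P:count}, both $\Phi_T$ and its restriction to $\chi(0)=0$ have degree $H(T)$. Lemma \ref{L:birational} transfers this degree to the coefficient map.

For positive rates, $A$ is diagonally conjugate to a real symmetric matrix. By Cauchy's interlacing theorem, $\chi_r$ and $\psi_r$ interlace strictly whenever they are coprime. The $H(T)$ preimages in $X_T$ have the same characteristic polynomial, hence the same $\rho$. By Lemma \ref{L:rates}, each comes from exactly one positive rate vector.

(b) Let $(\chi_i,\psi_i)$ and $(\chi_j,\psi_j)$ be the pairs belonging to $T_i$ and $T_j$, and put $\pi=a_{ij}a_{ji}$. Then
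\[
\chi=\chi_i\chi_j-\pi\psi_i\psi_j,\qquad
\operatorname{adj}(sI-A)_{ji}=a_{ji}\,\psi_i\psi_j .
\]
So the coefficients are birationally equivalent to the data $\chi$, $\psi=\psi_i\psi_j$ and $a_{ji}$.

Suppose that $T_i$ has no leak. The polynomial $\chi_i-a_{ji}\psi_i$ is the characteristic polynomial of a matrix with zero column sums. Hence
\begin{equation}\label{E:a1}
a_{ji}=\chi_i(0)/\psi_i(0).
\end{equation}
If $T_i$ contains the leak, then the same argument applies to $T_j$ and gives
\begin{equation}\label{E:a2}
a_{ji}=\pi/a_{ij}=\pi\,\psi_j(0)/\chi_j(0).
\end{equation}

By Lemma \ref{L:birational}, we must find the degree of the composition
\[
(d,\pi_\bullet)\longmapsto(\chi_i,\psi_i,\chi_j,\psi_j,\pi)\longmapsto(\chi,\psi,a_{ji}),
\]
where $\pi_\bullet$ lists all edge products. If there is no leak, each of the three spaces is replaced by its hypersurface $\chi(0)=0$. In the first two spaces this equation only expresses $\pi$ in terms of the other coordinates. In either case the first map has degree $H(T_i)H(T_j)$, by part (a).

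For the second map, fix generic data. There are $\binom{n-2}{k-1}$ ways to factor $\psi$ as $\psi_i\psi_j$. For each of them we must solve $\chi_i\chi_j=\chi+\pi\psi$ together with \eqref{E:a1} or \eqref{E:a2}. By Proposition \ref{P:pencil}, there are $\binom{n-1}{k-1}$ or $\binom nk$ solutions, respectively. This proves the formula.

Since $1\le k\le n-1$, the formula equals $1$ exactly when $k=1$, $H(T_j)=1$ and $i$ is not a leak. Together with (a), this gives the final assertion.
\end{proof}

\section{Inductively Strongly Connected Models}\label{S:global}

\begin{definition}
A rooted strongly connected graph with $n$ vertices and $2n-2$ edges is \emph{ambiguous} if $\Phi_G$ takes the same value at two distinct points of $X_G$, and its differential is invertible at both.
\end{definition}

By the inverse function theorem, all nearby values then have two such preimages. In particular, we may choose the common value $(\chi,\psi)$ to be coprime. Transposition does not change $\Phi_G$, so reversing all edges preserves ambiguity.

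The first two lemmas describe the effect of adding vertices.

\begin{lemma}\label{L:attach}
Let $K$ be a rooted strongly connected graph with $m$ vertices and $2m-2$ edges. Form $G$ by adding vertices $z_1,\dots,z_t$ and edges $i_k\to z_k\to o_k$, where $i_k,o_k\in K$. Then $G$ is ambiguous in each of the following cases.
\begin{enumerate}
\item[(a)] $K$ is ambiguous and $t=1$.
\item[(b)] $K$ is a catenary rooted at an end and $t=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $z_k\to o_k$ weight $1$. Let $\varepsilon_k$ be the weight of $i_k\to z_k$, and let $\lambda_k$ be the diagonal entry at $z_k$. The map $\Phi_G$ is polynomial, so it is defined for all real $\varepsilon_k$.

Let $A\in X_K$ be a point where $d\Phi_K$ is invertible and $\chi_K,\psi_K$ are coprime. Choose distinct $\lambda_k>\rho(A)$, and put $\varepsilon=0$. We call this a \emph{base point}. Its image is $(\chi_KP,\psi_KP)$, where $P=\prod_k(s-\lambda_k)$. Write $R(s)=(sI-A)^{-1}$. Eliminating the vertices $z_k$ by a Schur complement shows that, at the base point,
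\begin{equation}\label{E:attach}
\delta\Bigl(\frac{\psi_G}{\chi_G}\Bigr)=\delta\Bigl(\frac{\psi_K}{\chi_K}\Bigr)
+\sum_k\delta\varepsilon_k\,\frac{R_{ro_k}(s)\,R_{i_kr}(s)}{s-\lambda_k}.
\end{equation}

Suppose that $\delta\Phi_G=0$. The entries of $R(\lambda_k)$ are positive, so the residue of \eqref{E:attach} at $\lambda_k$ gives $\delta\varepsilon_k=0$. Then $\delta(\psi_K/\chi_K)=0$. Coprimality gives $\delta\Phi_K=0$, so $\delta A=0$. Finally $\delta P=0$, so $\delta\lambda_k=0$. Thus $\Phi_G$ is a local diffeomorphism at the base point.

Let $r_k$ be the residue of $\psi_G/\chi_G$ at the simple root of $\chi_G$ near $\lambda_k$. It vanishes when $\varepsilon_k=0$. By \eqref{E:attach}, its derivative with respect to $\varepsilon_k$ is positive at the base point. Hence $r_k$ and $\varepsilon_k$ have the same sign nearby. It follows that a nearby value of $\Phi_G$ has its local preimage in $X_G$ exactly when all $r_k$ are positive.

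This condition depends only on the value. Therefore two distinct base points with the same image make $G$ ambiguous. In case (a), use the two points of $X_K$ and the same $\lambda_1$. In case (b), any $A\in X_K$ will do, by Proposition \ref{P:jac} and \eqref{E:rec}. Use it twice, with $\lambda_1$ and $\lambda_2$ exchanged.
\end{proof}

\begin{lemma}\label{L:newroot}
Let $K$ be ambiguous. Form $G$ by joining a new root to the root of $K$ by two opposite edges. Then $G$ is ambiguous.
\end{lemma}

\begin{proof}
Let $d$ be the new diagonal entry and $\pi>0$ the product of the two new weights. Then $\Phi_G=((s-d)\chi_K-\pi\psi_K,\ \chi_K)$. As a function of $(d,\pi,\chi_K,\psi_K)$ this is a local diffeomorphism, since division with remainder inverts it.
\end{proof}

One family of graphs needs a separate construction.

\begin{lemma}\label{L:bypass}
Let $m\ge2$. The catenary on $1,\dots,m$, with root $1$ and an additional path $1\to z\to m$, is ambiguous.
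\end{lemma}

\begin{proof}
Give weight $1$ to the edges $z\to m\to m-1\to\cdots\to1$. Let $\pi$ and $\kappa$ be the weights of $1\to2$ and $1\to z$. Let $(\chi_2,\psi_2)$ be the pair belonging to the path $2,\dots,m$, rooted at $2$. Then
\begin{equation}\label{E:bypass}
\psi=(s-d_z)\chi_2,\qquad
\frac\chi\psi=s-d_1-\frac{\pi\psi_2}{\chi_2}-\frac\kappa\psi .
\end{equation}

Prescribe $\psi=\prod_{k=1}^m(s-\lambda_k)$ with $\lambda_1>\dots>\lambda_m$, and $\chi=(s-d_1)\psi-Q$ with $\deg Q<m$. Choose the values $q_k=Q(\lambda_k)$ so that
\[
q_1>q_2>0,\qquad q_k>q_1\ \text{ for odd }k\ge3,\qquad q_k<q_2\ \text{ for even }k\ge4 .
\]
These conditions define a nonempty open set of pairs $(\chi,\psi)$.

For $j=1$ or $j=2$, put $d_z=\lambda_j$ and $\kappa=q_j>0$. The function $(Q-q_j)/\psi$ has no pole at $\lambda_j$. Its residue at $\lambda_k$, for $k\ne j$, is $(q_k-q_j)/\psi'(\lambda_k)$. This is positive, because $\psi'(\lambda_k)$ has sign $(-1)^{k-1}$. Hence
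\[
(Q-q_j)/\psi=\pi\psi_2/\chi_2,\qquad \chi_2=\psi/(s-\lambda_j),
\]
with $\pi>0$ and $\chi_2,\psi_2$ strictly interlacing. By Proposition \ref{P:count}, this pair is realized by positive weights on the path $2,\dots,m$. Then \eqref{E:bypass} holds.

The two choices of $j$ have different values of $d_z$. So every pair in the open set has two preimages in $X_G$. By Sard's theorem, some such pair is a regular value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
The catenary with at most one leak has degree $1$ by Theorem \ref{T:degree}(a). We prove that every other model has an open set of nonunique positive rates.

The coefficient map factors through $X_G$, which has dimension $|E|+1$. So the model is unidentifiable if it has two or more leaks. It is also unidentifiable if $|E|>2n-2$, because there are then more rates than nonconstant coefficients. In both cases the constant rank theorem provides the open set.

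Suppose then that there is at most one leak and that $|E|\le2n-2$. Number the vertices in an inductive order. Each vertex after the first has an edge from an earlier vertex and an edge to an earlier vertex. By counting edges, it has exactly one of each.

If $G$ is not the catenary, take the largest $m$ such that $1,\dots,m$ induce the catenary in this order. Then $2\le m<n$. The vertex $z=m+1$ is attached by edges $i\to z\to o$ with $(i,o)\ne(m,m)$. Let $K$ be the subgraph induced by $1,\dots,m+1$.

\paragraph{Both $i$ and $o$ are less than $m$.} Then $m$ and $z$ are both attached to the catenary on $1,\dots,m-1$. By Lemma \ref{L:attach}(b), $K$ is ambiguous.

\paragraph{One of $i$ and $o$ equals $m$.} After reversing all edges if necessary, $i<o=m$. By Lemma \ref{L:bypass}, the subgraph on $i,\dots,m,z$ with root $i$ is ambiguous. Applying Lemma \ref{L:newroot} $i-1$ times shows that $K$ is ambiguous.

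\medskip
In both cases, repeated use of Lemma \ref{L:attach}(a) shows that $G$ is ambiguous. So there is an open set of points of $X_G$, each sharing its image with another point.

Two points with the same image have the same $\rho$. Subtracting the same multiple of the identity from both keeps them distinct and keeps their images equal. We can therefore move the open set into $\{\rho<0\}$, or project it onto an open subset of $\{\rho=0\}$. Lemma \ref{L:rates} turns these into the required sets of positive rates, for one leak and for no leak respectively.
\end{proof}

\section{Discussion}\label{S:discussion}

Theorem \ref{T:dividing} shows that a dividing edge has two possible causes. The submodel may be unidentifiable. Alternatively, it may be identifiable, while its parameters can imitate the deleted edge to first order. Divisibility alone does not distinguish these cases. We do not know whether ten compartments is the minimum for the second case.

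For trees observed at the input, Theorems \ref{T:singular} and \ref{T:degree} have a direct interpretation. Positive rates are singular exactly when two sibling branches share an eigenvalue. Generic data are fitted by $H(T)$ rate vectors, all of them positive, so positivity cannot be used to choose among them.

We have not classified the globally identifiable models on arbitrary graphs. A natural next case is that of graphs with $2n-2$ edges that are not inductively strongly connected. We do not know whether any of these, with input and output in one compartment, is globally identifiable. It would also be useful to count the positive solutions in Theorem \ref{T:degree}(b), and to allow several inputs and outputs.

\end{document}
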